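\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Integrable Guiding Centres: knotted magnetic fields without quasisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct magnetic fields on solid tori in Euclidean space that have no quasisymmetry, but whose first-order guiding-centre motion is exactly integrable. The additional integral is quadratic in the parallel velocity and is the same for all magnetic moments.

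This answers a question of Burby, Kallinikos and MacKay, who asked whether a velocity-dependent symmetry can make guiding-centre motion integrable.

The smooth examples have trapped particles, and their knot type and rotational transform can be prescribed. We also give real analytic examples, of constant field strength, in every knot type. As in the original question, force balance is not imposed.

The proof rests on an explicit symplectic map that straightens a bent flux tube. Its periodicity conditions form a control problem for a ball rolling on a plane.
\end{abstract}

\tableofcontents

\section{Introduction}

A charged particle in a strong magnetic field $B$ circles rapidly about a point called its guiding centre. To first order in the gyroradius, the position of this point and its velocity $v$ along the field obey a Hamiltonian system with two degrees of freedom~\cite{Littlejohn}. The magnetic moment $\mu$ of the particle enters as a parameter. Energy is conserved, so one further integral makes the system integrable. In an axisymmetric field this integral is the canonical angular momentum, and it keeps every guiding centre near a flux surface.

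Which other toroidal fields have such an integral?

Boozer observed in 1983 that the guiding-centre system might have a symmetry that the field itself lacks~\cite{Boozer}. In the formulation of Burby, Kallinikos and MacKay~\cite{BKM20}, a \emph{quasisymmetry} is a flow on physical space that preserves the system for all $\mu$ while leaving $v$ unchanged. It need not consist of Euclidean motions. Its integral is linear in $v$.

A Hamiltonian symmetry, however, does not have to come from a flow on physical space. The classical instance is Kovalevskaya's top. At the end of their paper, Burby, Kallinikos and MacKay ask whether there might be symmetries that depend on the parallel velocity and render first-order guiding-centre motion integrable~\cite[Section XII]{BKM20}. Multiplying a quasisymmetry by its own integral gives one trivially, so we state the question as follows.

\begin{problem}[Burby--Kallinikos--MacKay]\label{prob}
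Is there a toroidal magnetic field that has no quasisymmetry, but whose first-order guiding-centre motion is made integrable by a velocity-dependent symmetry?
\end{problem}

We show that such fields exist in abundance. By a \emph{toroidal field} we mean a nowhere vanishing, divergence-free vector field on a compact solid torus in $\R^3$ that is tangent to a family of nested tori. The tori include the boundary and shrink to a closed field line, the \emph{axis}. We label them by the enclosed toroidal flux $2\pi\psi$.

\begin{mthm}\label{main1}
For every knot type and every smooth function $\iota:[0,\frac12]\to\R$ there is a smooth toroidal field $B$ with the following properties.
\begin{enumerate}
\item The axis has the given knot type, the rotational transform is $\iota(\psi)$, and $|B|$ is non-constant along every field line.
\item The first-order guiding-centre motion has a symmetry whose integral is a quadratic polynomial in $v$, does not depend on $\mu$, and is independent of the energy.
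\item The field has no nonzero quasisymmetry. In particular, it has no continuous Euclidean symmetry.
\end{enumerate}
\end{mthm}

We prove more than integrability. The motion in these fields is symplectically conjugate to the motion in a straight axisymmetric field, by a single map that serves all particles, trapped or passing (Theorem~\ref{thm:conj}).

These fields are not analytic. If one gives up magnetic mirrors and shear, there are analytic examples around any analytic knot that satisfies one open condition. The \emph{holonomy} of a closed curve is the angle through which a parallel normal frame turns in one circuit.

\begin{mthm}\label{main2}
Every closed embedded real analytic curve whose holonomy is not a multiple of $\pi$ is the axis of a real analytic toroidal field with $|B|=1$ that has properties 2 and 3 of Main Theorem~\ref{main1}. Every knot type contains such a curve.
\end{mthm}

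The Main Theorems are proved in Sections~\ref{sec:examples} and~\ref{sec:analytic}.

\begin{remark}
Like the definition of quasisymmetry in~\cite{BKM20,BKMPP}, our results concern the first-order guiding-centre system of a divergence-free field. Within that system the integral is exact: no expansion in the gyroradius or in the distance from the axis is made. We do not claim that the fields are in equilibrium with a scalar pressure, nor that the full Lorentz equation is integrable.
\end{remark}

\subsection{Background}

Earlier work on integrals of guiding-centre motion has gone in three directions.
\begin{enumerate}
\item {\bf Quasisymmetry.} Garren and Boozer found that the equations for a quasisymmetric equilibrium become overdetermined at third order near the axis~\cite{GB}, although very accurate numerical approximations exist~\cite{LP}. Non-axisymmetric equilibria with nested flux surfaces have recently been constructed~\cite{GLT,Landreman}. On the other hand, three recent preprints prove, under their respective hypotheses, that exactly quasisymmetric equilibria are axisymmetric~\cite{R1,R2,R3}. Without force balance, the possible quasisymmetries are characterized by an overdetermined system in~\cite{BKMPP}.

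\item {\bf Approximate symmetries.} Weak quasisymmetry~\cite{RHB} gives a quantity that is conserved up to an error of higher order in the gyroradius. Sato constructed weakly quasisymmetric fields without rotational transform in asymmetric solid tori~\cite{Sato}. The work closest to Problem~\ref{prob} is~\cite{BKM21}. It derives the conditions for an approximate velocity-dependent symmetry, recovers weak quasisymmetry as a special case, and shows that scalar-pressure force balance forces quasisymmetry to leading order. We know of no earlier toroidal field without quasisymmetry for which an exact independent integral was established.

\item {\bf Cancellation of drifts.} The idea of shaping the axis so that curvature drifts cancel goes back to Spitzer's figure-eight stellarator~\cite{Spitzer}. In the DRAKON trap of Glagolev, Kadomtsev, Shafranov and Trubnikov~\cite{Drakon}, straight mirror cells are joined by curved connectors. For a connector of constant field strength, their design condition is that the curvature, written in a parallel frame, has integral zero. These analyses are carried out in a thin-tube approximation.
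\end{enumerate}

The layout of our smooth examples and one of our periodicity conditions are those of DRAKON, and the analytic examples are of Spitzer's type. Our contribution is that, for the right field in the connector, the cancellation is exact and comes from a symplectic equivalence.

\subsection{Outline of the construction}

Let $c(s)$ be a space curve with unit tangent $T$, and let $\kappa(s)\in\R^2$ be its curvature vector in a parallel normal frame. We use coordinates $x\in\R^2$ in the normal planes and consider the field $B=T(s)$. It is divergence-free and has unit length. Its direction is dual to the one-form $(1-\kappa(s)\cdot x)\,ds$, which is affine in $x$.

\paragraph{Straightening the tube.} Let $J$ be the rotation of $\R^2$ by $\pi/2$, and let $\rho$ be $v$ times the ratio of mass to charge. Solve $w'=J\kappa$ and $q'=\kappa\cdot w$. In Section~\ref{sec:local} we show that
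\[
y=x-\rho\,w(s),\qquad z=s-\det(x,w(s))-\rho\,q(s)
\]
transforms the guiding-centre system of $B$ into that of a uniform field. Where $w$ and $q$ vanish this map is the identity. There we may replace the uniform field by any axisymmetric mirror cell.

\paragraph{Closing the tube.} The curve, its frame, $w$ and $q$ must all be periodic. In Section~\ref{sec:closing} we achieve this in every knot type by inserting one small arc into a given knot. Rotation of $y$ is then a global symmetry, with integral $\frac12|x-\rho w|^2$ in the bent part. In Section~\ref{sec:fields} we check that no symmetry independent of $\rho$ survives.

\section{Differential equations of guiding centres}

Let $B$ be a smooth, nowhere vanishing, divergence-free vector field on a domain $Q\subset\R^3$, and let $\Omega$ be the Euclidean volume form. We write $b=B/|B|$, and $b^\flat$ for the one-form dual to $b$. The flux form $\beta=i_B\Omega$ is closed.

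Let $\eps\neq0$ be the ratio of mass to charge, $\mu\geq0$ the magnetic moment per unit mass, and $\rho=\eps v$. \emph{First-order guiding-centre motion} is the system
\begin{equation}\label{eq:gc}
\dot{\mathbf r}=\frac{v\tilde B+\eps\mu\, b\times\nabla|B|}{b\cdot\tilde B},\qquad
\dot v=-\mu\,\frac{\tilde B\cdot\nabla|B|}{b\cdot\tilde B},\qquad
\tilde B=B+\rho\curl b,
\end{equation}
see~\cite{Littlejohn,BKM20}. Its vector field $V$ is determined by $i_V\sigma=-\eps\,dH$, where
\begin{equation}\label{eq:ham}
\sigma=\beta+d(\rho\,b^\flat),\qquad H=\frac{\rho^2}{2\eps^2}+\mu|B|.
\end{equation}
The closed two-form $\sigma$ is symplectic exactly where $b\cdot\tilde B\ne0$. We therefore take as phase space
\[
P=Q\times(-\rho_0,\rho_0),
\]
with $\rho_0>0$ chosen so that
\begin{equation}\label{eq:nondeg}
|B|+\rho\; b\cdot\curl b>0\quad\text{on }P.
\end{equation}
Such a $\rho_0$ exists when $Q$ is compact. If $b\cdot\curl b=0$, every $\rho_0$ is allowed.

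The three objects $\sigma$, $\rho$ and $|B|$ do not involve $\eps$ or $\mu$. A diffeomorphism that preserves all three conjugates the motions of all particles at once.

\section{The symmetry problem}

\subsection{Symmetries and quasisymmetries}

A vector field on $P$ preserves $H$ for all $\mu$ if and only if it preserves $\rho$ and $|B|$ separately.

\begin{definition}
A \emph{symmetry} is a smooth vector field $U$ on $P$ with
\[
\Lie_U\sigma=0,\qquad U\rho=0,\qquad U|B|=0.
\]
A function $K$ with $i_U\sigma=-dK$ is called its \emph{integral}. It is \emph{independent of the energy} if, for all $\eps$ and $\mu$, the form $dH\wedge dK$ is nonzero on a dense open set. A \emph{quasisymmetry} is a symmetry that does not depend on $\rho$, and hence is a vector field $u$ on $Q$.
\end{definition}

We do not require $U$ or $u$ to be tangent to the boundary. The following facts are standard, see~\cite{BKM20}.

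\begin{proposition}\label{prop:basic}
The integral of a symmetry is conserved by \eqref{eq:gc} for all $\eps$ and $\mu$. A vector field $u$ on $Q$ is a quasisymmetry if and only if
\begin{equation}\label{eq:qs}
\Lie_u\beta=0,\qquad \Lie_ub^\flat=0,\qquad u|B|=0.
\end{equation}
In that case $[u,B]=0$.
\end{proposition}
\begin{proof}
We have $dK(V)=\sigma(V,U)=-\eps\,dH(U)=0$. The conditions \eqref{eq:qs} are read off from
\[
\Lie_u\sigma=\Lie_u\beta+\rho\,d\Lie_ub^\flat+d\rho\wedge\Lie_ub^\flat .
\]
Since $b^\flat\wedge\beta=|B|\,\Omega$, they imply $\Lie_u\Omega=0$. Hence $i_{[u,B]}\Omega=\Lie_u\beta=0$.
\end{proof}

In particular, a Killing field of $\R^3$ that preserves $B$ is a quasisymmetry.

\subsection{Straight axisymmetric fields}

We write points of $\R^3$ as $(y,z)$ with $y\in\R^2$, and regard $e_1,e_2$ as vectors of both $\R^2$ and $\R^3$. Let $J(y_1,y_2)=(-y_2,y_1)$, so that
\begin{equation}\label{eq:J}
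\det(y,Jy')=y\cdot y'\qquad\text{for all }y,y'\in\R^2.
\end{equation}
The vector field $R=Jy\cdot\partial_y$ generates the rotations about the $z$-axis.

\begin{definition}
A \emph{cell} is a smooth divergence-free field $B_0$ on $\R^3$ such that
\begin{enumerate}
\item $B_0$ is invariant under rotations about the $z$-axis;
\item $B_0\cdot e_3$ is bounded below by a positive constant;
\item $B_0=e_3$ for $|z|\geq\ell$, for some $\ell>0$.
\end{enumerate}
\end{definition}

Objects belonging to $B_0$ carry the subscript $0$. The one-form $i_R\beta_0$ is closed and vanishes along the $z$-axis. Hence $i_R\beta_0=-d\psi$ for a smooth function $\psi$ that vanishes on this axis. It is invariant under $R$ and $B_0$, and its radial derivative is $|y|\,B_0\cdot e_3$. So its level sets are nested surfaces of revolution, and $\psi=\frac12|y|^2$ for $|z|\ge\ell$. The flux tube
\[
Z=\{\psi\leq\tfrac12\}
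\]
lies in some cylinder $|y|\le r_0$.

For $L>2\ell$ we identify the two faces of the slab $|z|\le L/2$. This turns $B_0$ into a field on $\R^2\times\R/L\Z$, and $Z$ into an abstract solid torus. We keep the same names for them.

\begin{lemma}\label{lem:straight}
The rotation $R$ is a symmetry for $B_0$. Its integral
\[
K_0=\psi+\rho\,b_0\cdot R
\]
is independent of the energy.
\end{lemma}
\begin{proof}
The field $R$ satisfies \eqref{eq:qs}, and Cartan's formula gives $i_R\sigma_0=-dK_0$. At each point of space, the numerator of $\dot z$ in \eqref{eq:gc} is a polynomial in $v$ with linear coefficient $B_0\cdot e_3>0$. So $\dot z\neq0$ on a dense open set. Since $R$ has no $z$-component and vanishes only for $y=0$, the fields $V_0$ and $R$ are independent on a dense open set. The same then holds for $dH_0$ and $dK_0$.
\end{proof}

\section{Straightening a bent field}\label{sec:local}

\subsection{The field parallel to a curve}

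Let $c$ be a smooth curve parametrized by arclength $s$, with tangent $T=c'$. A \emph{parallel frame}~\cite{Bishop} is a map $G=(N_1,N_2,T)$ into $\mathrm{SO}(3)$ with
\begin{equation}\label{eq:frame}
T'=\kappa_1N_1+\kappa_2N_2,\qquad N_1'=-\kappa_1T,\qquad N_2'=-\kappa_2T.
\end{equation}
It exists for every such curve and is determined by its value at one point. We put $\kappa=(\kappa_1,\kappa_2)$ and
\[
X(x,s)=c(s)+x_1N_1(s)+x_2N_2(s),\qquad h(x,s)=1-\kappa(s)\cdot x.
\]
Then $\partial_sX=hT$. Where $h>0$, the pair $(x,s)$ is a system of local coordinates in which the Euclidean metric is $dx_1^2+dx_2^2+h^2ds^2$ and $\Omega=h\,dx_1\wedge dx_2\wedge ds$.

The \emph{parallel field} of $c$ is $B=T(s)=h^{-1}\partial_s$. It satisfies
\begin{equation}\label{eq:parallel}
|B|=1,\qquad \beta=dx_1\wedge dx_2,\qquad b^\flat=h\,ds.
\end{equation}
Since $\beta$ is closed, $B$ is divergence-free. Since $b^\flat\wedge db^\flat=0$, condition \eqref{eq:nondeg} holds for all $\rho$.

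\begin{lemma}\label{lem:qs}
Let $D\subset\R^2$ be a disc and $I$ an interval, with $h>0$ on $D\times I$. Every quasisymmetry of the parallel field on $D\times I$ has the form $u=\xi(x)\cdot\partial_x+f(s)\partial_s$, where $\dv\xi=0$ and
\begin{equation}\label{eq:qstube}
\kappa(s)\cdot\xi(x)=f'(s)-(f\kappa)'(s)\cdot x .
\end{equation}
\end{lemma}
\begin{proof}
Write $u=\xi\cdot\partial_x+f\partial_s$ with coefficients depending on $x$ and $s$. The condition $\Lie_u\beta=0$ says that $\xi_1dx_2-\xi_2dx_1$ is closed. Thus $\partial_s\xi=0$ and $\dv\xi=0$. The condition $\Lie_ub^\flat=0$ reads $(uh)\,ds+h\,df=0$. Thus $f$ depends only on $s$, and
\[
-\kappa\cdot\xi-f\kappa'\cdot x+(1-\kappa\cdot x)f'=0.\qedhere
\]
\end{proof}

\subsection{Local description of the motion}

Let $w(s)\in\R^2$ and $q(s)\in\R$ be any solutions of
\begin{equation}\label{eq:wq}
w'=J\kappa,\qquad q'=\kappa\cdot w.
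\end{equation}
Define $\Phi(x,s,\rho)=(y,z,\rho)$ by
\begin{equation}\label{eq:Phi}
y=x-\rho\,w(s),\qquad z=s-\det(x,w(s))-\rho\,q(s).
\end{equation}

\begin{theorem}\label{thm:straighten}
The map $\Phi$ pulls back the symplectic form of the uniform field $e_3$ to that of the parallel field:
\begin{equation}\label{eq:pullback}
\Phi^*(dy_1\wedge dy_2+d\rho\wedge dz)=dx_1\wedge dx_2+d(\rho h\,ds).
\end{equation}
\end{theorem}
\begin{proof}
Put $\eta=w_2\,dx_1-w_1\,dx_2$. By \eqref{eq:J} and \eqref{eq:wq},
\[
w_2'\,dx_1-w_1'\,dx_2=\kappa\cdot dx,\qquad \det(x,w')=\kappa\cdot x,\qquad \det(w,w')=\kappa\cdot w=q'.
\]
From $dy=dx-w\,d\rho-\rho w'ds$ we obtain
\[
dy_1\wedge dy_2=dx_1\wedge dx_2+d\rho\wedge\eta-\rho\,(\kappa\cdot dx)\wedge ds+\rho q'\,d\rho\wedge ds .
\]
From $dz=h\,ds-\eta-\rho q'ds-q\,d\rho$ we obtain
\[
d\rho\wedge dz=h\,d\rho\wedge ds-d\rho\wedge\eta-\rho q'\,d\rho\wedge ds .
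\]
The sum of the two is $dx_1\wedge dx_2+(h\,d\rho-\rho\,\kappa\cdot dx)\wedge ds$, which is the right side of \eqref{eq:pullback}.
\end{proof}

Where $h>0$ both forms are symplectic, so $\Phi$ is a local diffeomorphism. It preserves $\rho$, and both fields have unit strength. We may therefore pull back the rotation $R$ of the uniform field and apply Lemma~\ref{lem:straight} with $B_0=e_3$.

\begin{corollary}\label{cor:local}
The parallel field has a symmetry $U$ with integral $K=\frac12|x-\rho w(s)|^2$. This integral is independent of the energy.
\end{corollary}

Solving $Uy=Jy$ and $Uz=U\rho=0$ gives the explicit formula
\begin{equation}\label{eq:U}
U=Jy\cdot\partial_x-\frac{y\cdot w}{h}\,\bigl(\partial_s+\rho\,J\kappa\cdot\partial_x\bigr),\qquad y=x-\rho w.
\end{equation}

\subsection{Periodicity conditions}

For $\Phi$ to be defined on a closed tube and to be the identity near a cell, we need a closed curve with the following properties.
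\begin{enumerate}
\item[(A)] The frame $G$ and the functions $w$ and $q$ have the same period as $c$.
\item[(B)] The functions $\kappa$, $w$ and $q$ vanish near $s=0$.
\end{enumerate}
One more property will serve to exclude quasisymmetries.
\begin{enumerate}
\item[(C)] There are $s_1,s_2$ with $\kappa(s_j)=0$ and $w(s_j)=e_j$ for $j=1,2$.
\end{enumerate}

Periodicity of $w$ means $\oint\kappa\,ds=0$, which is the DRAKON condition. Periodicity of $q$ means that the closed plane curve $w$ encloses zero signed area.

\section{Solving the periodicity conditions}\label{sec:closing}

By \eqref{eq:frame}, the vectors $N_1,N_2$ are parallel along the spherical curve $T$. So $w$ is, up to a rotation, the track left on a plane by a unit ball whose point of contact runs along $T$. Conditions (A)--(C) are thus a version of the plate--ball problem~\cite{Jurdjevic}, with the area $q$ as an additional variable.

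We use the theorem of Chow and Rashevskii in the following form~\cite[Chapter 5]{AS}. \emph{If smooth vector fields $Y_1,Y_2$ and their iterated brackets span every tangent space of a connected manifold, then any two points are joined by a finite concatenation of integral curves of $\pm Y_1$ and $\pm Y_2$.} To close the space curve we then vary the speed along $T$, a classical device described in~\cite{Fenchel}.

\begin{proposition}\label{prop:closing}
Every knot type contains a smooth embedded closed curve that satisfies (A), (B) and (C) for suitable solutions $G,w,q$ of \eqref{eq:frame} and \eqref{eq:wq}.
\end{proposition}
\begin{proof}
{\bf The control system.} Call $(G,w,q)\in \mathrm{SO}(3)\times\R^2\times\R$ a state. Equations \eqref{eq:frame} and \eqref{eq:wq} say that the state moves with velocity $\kappa_1Y_1+\kappa_2Y_2$, where
\[
Y_1=A_1+\partial_{w_2}+w_1\partial_q,\qquad Y_2=A_2-\partial_{w_1}+w_2\partial_q .
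\]
Here $A_j$ is the left-invariant field on $\mathrm{SO}(3)$ of the matrix $e_je_3^{\top}-e_3e_j^{\top}$. With $A_3=[A_1,A_2]$ one has $[A_3,A_1]=A_2$ and $[A_3,A_2]=-A_1$. Therefore
\[
Y_3:=[Y_1,Y_2]=A_3+2\partial_q,\qquad [Y_3,Y_1]=A_2,\qquad [Y_3,Y_2]=-A_1 .
\]
The Lie algebra generated by $Y_1,Y_2$ thus contains $A_1$, $A_2$ and $A_3$. Together with $Y_1,Y_2,Y_3$ these span every tangent space.

We apply the Chow--Rashevskii theorem to the open set $\mathcal O$ of states with $T\cdot e_3>0$. It is the product of $\R^3$ with a circle bundle over an open hemisphere, so it is connected.

{\bf The error to be corrected.} Choose a smooth knot $c_0$ of the given type that runs upwards along the segment $\{0\}\times[-3,1]$ of the $z$-axis. For small $\delta>0$, the cylinder
\[
C=\{|y|\le\delta,\ -2\le z\le-1\}
\]
meets $c_0$ only along its axis. Start at the origin in the state $o=(\mathrm{Id},0,0)$ and solve \eqref{eq:frame} and \eqref{eq:wq} along $c_0$ as far as the point $(0,0,-3)$. We arrive in some state $p$ with $T=e_3$. Both $p$ and $o$ lie in $\mathcal O$.

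{\bf The correcting arc.} Choose four states in $\mathcal O$ with
\[
T=\frac{e_3\pm e_j}{\sqrt2},\qquad w=\pm e_j,\qquad j=1,2.
\]
Join $p$ to $o$ inside $\mathcal O$ by a concatenation of integral curves of $\pm Y_1,\pm Y_2$ that has these four states among its break points. Reparametrize each piece so that it is stationary near its ends. The result is a smooth path of states, defined for $t\in[0,1]$, with velocity $k_1(t)Y_1+k_2(t)Y_2$ for smooth functions $k_1,k_2$. It rests for an interval of time at $p$, at $o$, and at each of the four chosen states.

For a smooth function $\lambda>0$, consider the arc
\[
c_1(t)=\int_0^t\lambda(\tau)\,T(\tau)\,d\tau .
\]
Its arclength element is $\lambda\,dt$, and the path of states solves \eqref{eq:frame} and \eqref{eq:wq} along it with $\kappa=k/\lambda$. This is true for every choice of $\lambda$.

Begin with $\lambda=1$. Increasing $\lambda$ during the four rests adds arbitrary nonnegative multiples of $\pm e_1$ and $\pm e_2$ to the horizontal part of $c_1(1)$. We can therefore make $c_1(1)$ vertical. Since $T\cdot e_3>0$, the arc is then a graph over an interval of the $z$-axis, and it coincides with the axis near both ends. After multiplying $\lambda$ by a small constant and translating vertically, it lies in the interior of $C$.

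{\bf The closed curve.} Replace the corresponding segment of $c_0$ by $c_1$. The new curve $c$ is smooth and embedded. Shrinking the graph linearly to the axis of $C$ is an isotopy from $c$ to $c_0$.

The state is constant along straight segments. So along $c$ it enters the correcting arc at $p$, leaves it at $o$, and stays at $o$ until after the origin. This proves (A) and (B). The rests at $w=e_1$ and $w=e_2$ give (C).
\end{proof}

\begin{remark}\label{rem:freedom}
The function $\lambda$ is subject only to two linear conditions and a smallness condition. The curves therefore depend on a free function of one variable.
\end{remark}

\section{Integrable toroidal fields}\label{sec:fields}

\subsection{Existence from a straight cell}

Fix a curve $c$ as in Proposition~\ref{prop:closing}, scaled to length one, and a cell $B_0$. Choose a finite $\rho_0>0$ such that \eqref{eq:nondeg} holds for $B_0$ on $Z$.

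Dilating $c$ by a factor $L$ replaces $\kappa(s)$, $w(s)$, $q(s)$ by $L^{-1}\kappa(s/L)$, $w(s/L)$, $q(s/L)$. Properties (A)--(C) persist. From now on the symbols $\kappa,w,q,h,X$ refer to the dilated curve. For all sufficiently large $L$ the following hold, where $\|\cdot\|$ is the supremum norm.
\begin{enumerate}
\item[(i)] $L>2\ell+2$, and $\kappa$, $w$, $q$ vanish for $|s|\le\ell+1$.
\item[(ii)] $X$ embeds $\{|x|\le r_0\}\times\R/L\Z$ in $\R^3$.
\item[(iii)] $\|\kappa\|\,(r_0+2\rho_0\|w\|)<1$.
\end{enumerate}
We regard $B_0$, $Z$, $\psi$ and $R$ also as objects in the variables $(x,s)$, and define
\begin{equation}\label{eq:B}
Q=X(Z),\qquad B=X_*\bigl(h^{-1}B_0\bigr).
\end{equation}
There are two overlapping regions. For $|s|\le\ell+1$ we have $h=1$ and $X$ is a rigid motion, so $B$ is a congruent copy of the cell. On the \emph{bent part}
\[
\{|x|\le1\}\times I,\qquad I=[\ell,L-\ell],
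\]
we have $B_0=\partial_s$, so $B$ is the parallel field. Hence $B$ is a smooth toroidal field, with flux label $\psi$ and with the dilated curve as its axis. It satisfies \eqref{eq:nondeg} on $P=Q\times(-\rho_0,\rho_0)$.

\begin{theorem}\label{thm:conj}
The map $\Phi$ of \eqref{eq:Phi} is an embedding of $P$ into $\R^2\times\R/L\Z\times(-\rho_0,\rho_0)$, and
\[
\Phi^*\sigma_0=\sigma,\qquad \rho\circ\Phi=\rho,\qquad |B_0|\circ\Phi=|B|.
\]
Thus $\Phi$ conjugates the guiding-centre motion in $B$ to that in the straight field $B_0$, for all $\eps$ and $\mu$. The field $B$ has a symmetry with integral
\begin{equation}\label{eq:K}
K=\psi+\rho\,\bigl(b_0\cdot R-x\cdot w\bigr)+\tfrac12\rho^2|w|^2,
\end{equation}
and $K$ is independent of the energy.
\end{theorem}
\begin{proof}
By (A), the map $\Phi$ is well defined modulo $L$. Since $\det(x,w)=\det(y,w)$, it is the composition of the diffeomorphism $(x,s,\rho)\mapsto(y,s,\rho)$ with the map $(y,s,\rho)\mapsto(y,\zeta_{y,\rho}(s),\rho)$, where
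\[
\zeta_{y,\rho}(s)=s-\det(y,w(s))-\rho\,q(s).
\]
On $P$ we have $|y|\le r_0+\rho_0\|w\|$. For such $y$, for $|\rho|<\rho_0$ and for all $s$, condition (iii) gives
\[
\zeta_{y,\rho}'(s)=1-\kappa(s)\cdot\bigl(y+\rho w(s)\bigr)>0 .
\]
So $\zeta_{y,\rho}$ is a diffeomorphism of $\R/L\Z$, and $\Phi$ is an embedding. By (i), $\zeta_{y,\rho}$ fixes every $s$ with $|s|\le\ell+1$. It therefore maps $I$ onto itself.

For $|s|\le\ell+1$ the map $\Phi$ is the identity and $B$ is congruent to $B_0$, so the three identities hold. For $s\in I$ the image point has $z\in I$, where $B_0=e_3$. There $|B_0|=1=|B|$, and $\Phi^*\sigma_0=\sigma$ by Theorem~\ref{thm:straighten}.

It follows from Lemma~\ref{lem:straight} that the pullback of $R$ is a symmetry, and that its integral $K_0\circ\Phi$ is independent of the energy. For $|s|\le\ell+1$ this integral is $\psi+\rho\,b_0\cdot R$, and $w=0$. For $s\in I$ it is $\frac12|x-\rho w|^2$, while $\psi=\frac12|x|^2$ and $b_0\cdot R=0$. Both expressions agree with \eqref{eq:K}.
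\end{proof}

The integral confines guiding centres for all time, as angular momentum does in a tokamak.

\begin{corollary}
Put $M=r_0+\|w\|+\frac12\rho_0\|w\|^2$. Consider an orbit of energy $H$, and put $\rho_1=|\eps|\sqrt{2H}$. If $\rho_1<\rho_0$ and $\psi(0)+2M\rho_1<\frac12$, then the orbit stays in $Q$ for all time and
\[
|\psi(t)-\psi(0)|\le 2M\rho_1 .
\]
\end{corollary}
\begin{proof}
Conservation of $H$ gives $|\rho|\le\rho_1$. By \eqref{eq:K} we have $|K-\psi|\le M|\rho|$, because $|x|\le1$ wherever $w\neq0$. Conservation of $K$ gives the estimate. The orbit therefore remains in a compact subset of the interior of $P$.
\end{proof}

\subsection{Absence of quasisymmetry}

\begin{theorem}\label{thm:noqs}
The field \eqref{eq:B} has no nonzero quasisymmetry.
\end{theorem}
\begin{proof}
Let $u$ be a quasisymmetry. On the bent part, Lemma~\ref{lem:qs} gives $u=\xi(x)\cdot\partial_x+f(s)\partial_s$. The points $s_1,s_2$ of (C) lie in $I$, because $w$ vanishes outside $I$. Integrate \eqref{eq:qstube} from $\ell$ to $s_j$. Since $\kappa=-Jw'$, and $\kappa$ vanishes at both ends, we find
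\begin{equation}\label{eq:xi}
-Je_j\cdot\xi(x)=f(s_j)-f(\ell),\qquad j=1,2.
\end{equation}
So $\xi$ is constant. Equation \eqref{eq:qstube} now splits into
\[
(f\kappa)'=0,\qquad f'=\kappa\cdot\xi .
\]
As $\kappa(\ell)=0$, the first equation gives $f\kappa=0$ on $I$. On the nonempty open set where $\kappa\ne0$ we thus have $f=0$, and hence $f'=0$. Where $\kappa=0$, the second equation gives $f'=0$ as well. Therefore $f=0$ on $I$, and \eqref{eq:xi} gives $\xi=0$.

So $u$ vanishes on the bent part. By Proposition~\ref{prop:basic}, the zero set of $u$ is invariant under the flow of $B$. Every field line enters the bent part, since $ds(B)$ is bounded below by a positive constant on $Q$. Hence $u=0$.
\end{proof}

\subsection{Constructing examples}\label{sec:examples}

It remains to choose the cell. Let $a>0$, $g$ and $\chi$ be smooth functions on $\R$, with $a(z)=1$ and $g(z)=0$ for $|z|\ge\ell$, and with $\int g\,dz=2\pi$. Put
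\begin{equation}\label{eq:cell}
B_0=a(z)\,e_3-\tfrac12a'(z)\,y+a(z)\,g(z)\,\chi(\psi)\,Jy,\qquad \psi=\tfrac12a(z)|y|^2 .
\end{equation}
The divergences of the first two terms cancel. The third term is azimuthal and rotationally invariant, so it is divergence-free. Thus $B_0$ is a cell with flux function $\psi$.

Along a field line $\psi$ is constant, and the polar angle of $y$ has $z$-derivative $g(z)\chi(\psi)$. So the line turns through the angle $2\pi\chi(\psi)$ in one passage.

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Take a curve of the given knot type from Proposition~\ref{prop:closing}. Let $n$ be its linking number with a small push-off in the direction $N_1$. This integer is unchanged by dilation.

Choose $\chi$ so that $\chi=\iota-n$ on $[0,\frac12]$. Choose $a$ and $g$ as above, with $a=2$ and $g=0$ near $z=0$. For large $L$, define $B$ by \eqref{eq:cell} and \eqref{eq:B}.

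In the coordinates $(x,s)$, the field lines of $B$ are those of $B_0$. Their rotational transform is therefore $\chi$ relative to the frame $N_1,N_2$. Relative to the standard framing, which has linking number zero, it is $\chi+n=\iota$. Every field line meets the section $s=0$, where $|B|=2$, and the bent part, where $|B|=1$. This proves property 1. Properties 2 and 3 are Theorems~\ref{thm:conj} and~\ref{thm:noqs}.
\end{proof}

In this example a particle with $\mu<H<2\mu$ moves along the bent part with $v\neq0$, but cannot cross the section $s=0$. The theorem thus covers trapped particles that bounce back and forth through the whole knot.

\begin{remark}
We record three further features of the construction.
\begin{itemize}
\item The straight model does not depend on the shape of the axis. Fields built from the same cell and the same $L$, but from different knots or different functions $\lambda$ in Remark~\ref{rem:freedom}, are all conjugate to the same model.
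\item The proof of Theorem~\ref{thm:conj} uses only that $B_0$ is uniform near the support of $(\kappa,w,q)$. It applies equally to several cells on different straight pieces of the axis, provided that $w$ and $q$ vanish on each of them.
\item At $\rho=0$ the symmetry is the vector field $u=R-h^{-1}(x\cdot w)\,\partial_s$, by \eqref{eq:U}. It satisfies $i_u\beta=-d\psi$ and $u|B|=0$, and $h\dv u=-\kappa\cdot Jx-x\cdot J\kappa=0$. So $B$ is weakly quasisymmetric, in agreement with the approximate theory of~\cite{BKM21}.
\end{itemize}
\end{remark}

\subsection{Existence of real analytic examples}\label{sec:analytic}

Without a cell, $w$ does not have to vanish anywhere. It is enough that $w_1N_1+w_2N_2$ is periodic, and nontrivial holonomy makes this possible.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Let $c$ be a closed embedded analytic curve with length $L$ and holonomy $\theta\notin\pi\Z$. Its parallel frame is analytic and satisfies $G(s+L)=G(s)\diag(e^{\theta J},1)$. Hence
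\[
\kappa(s+L)=e^{-\theta J}\kappa(s),\qquad X(x,s+L)=X(e^{\theta J}x,s).
\]
Let $Q$ be a thin round tube about $c$, and let $B$ be the parallel field on $Q$. It is an analytic toroidal field of unit length, tangent to the tori $|x|=\mathrm{const}$.

{\bf The integral.} The matrix $e^{-\theta J}-\mathrm{Id}$ is invertible. So there is a unique solution of $w'=J\kappa$ with
\[
\bigl(e^{-\theta J}-\mathrm{Id}\bigr)\,w(0)=\int_0^LJ\kappa\,ds .
\]
The functions $w(s+L)$ and $e^{-\theta J}w(s)$ have the same derivative and agree at $s=0$, so they are equal. Consequently $K=\frac12|x-\rho w(s)|^2$ is a single-valued analytic function on $Q\times\R$. By Corollary~\ref{cor:local}, the vector field $U$ defined by $i_U\sigma=-dK$ is a symmetry, and $K$ is independent of the energy.

{\bf No quasisymmetry.} Lift a quasisymmetry to the universal cover of $Q$ and apply Lemma~\ref{lem:qs}. The curvature of a closed curve is nonzero at some $s$. Since $\theta\notin\pi\Z$, the vectors $\kappa(s)$ and $\kappa(s+L)$ are linearly independent. Equation \eqref{eq:qstube} at these two points shows that $\xi$ is affine.

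The lift is invariant under the deck transformation, so $\xi(e^{\theta J}x)=e^{\theta J}\xi(x)$. Hence $\xi(0)=0$, and the linear part of $\xi$ is a combination of $\mathrm{Id}$ and $J$. As $\dv\xi=0$, we get $\xi(x)=\alpha Jx$ for some $\alpha\in\R$. Now \eqref{eq:qstube} becomes
\[
f'=0,\qquad f\kappa'=\alpha J\kappa .
\]
If $f\ne0$, then $\kappa$ rotates uniformly, so $c$ has constant curvature and constant torsion. A closed curve of this kind is a circle, and a circle has holonomy zero. This is excluded. Thus $f=0$, and then $\alpha=0$.

{\bf Knot types.} In the proof of Proposition~\ref{prop:closing}, let the correcting path end at the state $(\diag(J,1),0,0)\in\mathcal O$ instead of $o$. This gives a smooth knot of the prescribed type with holonomy $\pi/2$. The holonomy is continuous in the $C^2$ topology. A sufficiently close approximation by a trigonometric polynomial is therefore an analytic knot of the same type with $\theta\notin\pi\Z$.
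\end{proof}

\section{Concluding remarks}

Quasisymmetry is not necessary for the exact integrability of first-order guiding-centre motion. Once the symmetry may depend on the parallel velocity, integrability restricts neither the knot type of the axis nor the rotational transform. Two features of our examples mark the limits of the method: the field strength is constant wherever the axis is curved, and the current is whatever the geometry requires. This leaves the following questions.

\begin{question}[Analytic mirrors]
Is there a real analytic solution of Problem~\ref{prob} on a solid torus in which $|B|$ varies along the field lines?
\end{question}

\begin{question}[Force balance]
The results of~\cite{BKM21,R1,R2,R3} suggest that a non-axisymmetric scalar-pressure equilibrium cannot have a symmetry that serves all magnetic moments. Can its guiding-centre motion be integrable with an integral that depends on $\mu$?
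\end{question}

\begin{question}[Higher degree]
Is there a toroidal field with an independent integral that is polynomial in $v$, but with none of degree at most two?
\end{question}

\end{document}
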